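\documentclass[11pt]{article}

\usepackage[a4paper,left=20mm,top=20mm,right=20mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\lca}{lca}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Merge}{\textnormal{\texttt{Merge}}}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords: }} #1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\begin{document}

\title{Reconstructing Gene Trees From Noisy Xenology Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
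  Gei{\ss} et al.\ proved that a digraph is the xenology relation of an
  edge-labeled gene tree exactly when it avoids eight triangles. We determine
  how stable this characterization is. A relation with $t$ invalid triangles
  can be repaired by altering at most $t$ pairs of genes, and this bound is
  attained for every $t$. On $n$ genes, the largest possible edit distance is
  $\Theta(\min\{t,\sqrt{nt\log(n^3/t)}\})$ in the whole range
  $1\le t\le\binom n3$. Moreover, the edit distance of every individual
  relation equals, up to a constant factor, the maximum number of disjoint
  conflicts, which are obstructions on at most five genes. Four genes do not
  suffice. As a consequence we obtain a cubic-time constant-factor
  approximation algorithm for Fitch graph editing. We also show that the
  problem has no polynomial-time approximation scheme unless
  $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

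\bigskip
\noindent
\keywords{Fitch Xenology; Phylogenetic Tree; Forbidden Induced Subgraphs;
  Removal Lemma; Laminar Family; Graph Editing; Approximation Algorithm}

\sloppy

\section{Introduction}

Horizontal transfer moves a copy of a gene from one lineage into another.
Fitch \cite{Fitch00} used the term \emph{xenologs} for related genes that are
separated by such an event. Gei{\ss}, Anders, Stadler, Wieseke and Hellmuth
\cite{Geiss18} made this notion directed. They mark the transfer edges of a
gene tree and let $(x,y)\in\X$ if a marked edge lies between $\lca(x,y)$ and
$y$. Relations that arise in this way are called \emph{valid}, or \emph{Fitch
graphs}. The main theorem of \cite{Geiss18} states that a relation is valid if
and only if all of its three-vertex subrelations, its \emph{triangles}, are
valid. In that case the relation determines a unique least-resolved tree.

The characterization has since been simplified and extended. Hellmuth and
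Seemann \cite{HS19} gave a short proof based on neighborhoods. Analogues are
known for the symmetrized relation \cite{HLGS18} and for several kinds of
events \cite{Hellmuth19,HSS20}. Hellmuth, Stadler and Thekkumpadan
Puthiyaveedu \cite{HST23} characterized the partially specified relations that
have a valid extension, and proved that finding a Fitch graph of maximum
weight is NP-hard. Further hardness results and a greedy heuristic appear in
\cite{Partial24}.

All of these characterizations decide whether data fit a tree exactly. A
relation estimated from sequences must be expected to contain errors. The
corresponding modification problem is fixed-parameter tractable
\cite{Geiss18}, which helps when the errors are very few, but we know of no
earlier constant-factor approximation. This leaves two questions: (1) How far
from valid can a relation with few invalid triangles be? (2) Do small
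obstructions determine the distance of a given relation from the valid ones,
and can a nearly closest valid relation be found efficiently?

We answer both questions up to absolute constants. Let $t(\X)$ be the number
of invalid triangles, and let $d(\X)$ be the least number of arc insertions and
deletions that make $\X$ valid. In this notation the main theorem of
\cite{Geiss18} says that $t(\X)=0$ implies $d(\X)=0$. We first show that it
always suffices to redefine $\X$ on $t(\X)$ unordered pairs, so that
$d(\X)\le2t(\X)$ (Theorem~\ref{thm:linear}). Both bounds are attained. For
$1\le t\le\binom n3$, the maximum of $d(\X)$ over the relations on $n$ genes
with $t(\X)\le t$ turns out to be
\[
  \Theta\Bigl(\min\bigl\{t,\ \sqrt{nt\ln(n^3/t)}\bigr\}\Bigr)
\]
(Theorem~\ref{thm:extremal}). In particular, for small $\varepsilon>0$, distance
$\varepsilon n^2$ forces $\Omega(\varepsilon^2n^3/\ln(1/\varepsilon))$ invalid
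triangles, and this order is best possible. Statements of this kind are called
induced removal lemmas; see \cite{GS25} for a survey. The closest one that we
know is due to Fox and Sudakov \cite{FS08}, who found the optimal order
$\varepsilon^2n^3$ for tournaments. A tournament is valid precisely if it is
transitive, so general relations lose a logarithmic factor against this
special case.

For the second question we use \emph{conflicts}, which are sets of at most six
ordered pairs on at most five genes. If $\nu(\X)$ is the maximum number of
disjoint conflicts, then
\[
  \nu(\X)\le d(\X)\le 234\,\nu(\X)
\]
for every relation $\X$ (Theorem~\ref{thm:conflicts}). No such inequality
holds for obstructions on four genes. The proof bounds the number of changes at
each gene separately and yields a deterministic cubic-time approximation
algorithm. A hardness result shows that the approximation ratio cannot be
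brought arbitrarily close to $1$ unless $\mathrm{P}=\mathrm{NP}$.

\section{Preliminaries: Trees, Neighborhoods and Laminar Families}

A \emph{relation} on a finite set $L$ is always an irreflexive binary relation,
and $n=|L|$. We also view it as a digraph and write $\X[L']$ for the
subrelation induced by $L'\subseteq L$. A family of sets is \emph{laminar} if
any two members are nested or disjoint. The symbol $\sd$ denotes symmetric
difference.

Let $T$ be a rooted tree with leaf set $L$ in which all inner vertices have two
or more children, and let $\lambda\colon E(T)\to\{0,1\}$. The pair
$(T,\lambda)$ \emph{explains} the relation consisting of all $(x,y)$ for which
the path from the least common ancestor $\lca(x,y)$ to $y$ has an edge with
label $1$. A relation is \emph{valid} if it is explained by some $(T,\lambda)$,
or if $n\le1$.

Following \cite{HS19}, we describe a relation $\X$ by its \emph{neighborhoods}
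\[
  N[y]\coloneqq\{x\in L\mid (x,y)\notin\X\},\qquad y\in L .
\]
Note that $y\in N[y]$. Conversely, every choice of sets with this property
defines a relation. The neighborhoods of a second relation $\Y$ on $L$ are
denoted by $N'[y]$, so that $|\X\sd\Y|=\sum_y|N[y]\sd N'[y]|$.

\begin{lemma}[{\cite[Thm.~4]{HS19}}]\label{lem:HS}
  A relation is valid if and only if
  \begin{itemize}
  \item[\textup{(N1)}] $x\in N[y]$ implies $N[x]\subseteq N[y]$, and
  \item[\textup{(N2)}] the neighborhoods form a laminar family.
  \end{itemize}
\end{lemma}

In \cite{HS19} the conclusion of (N1) reads $|N[x]|\le|N[y]|$. This is
equivalent under (N2), because $x\in N[x]\cap N[y]$. Under (N1), in turn,
(N2) is equivalent to
\begin{itemize}
\item[(N2$'$)] $N[y]\cap N[z]\ne\emptyset$ implies $y\in N[z]$ or $z\in N[y]$.
\end{itemize}

Two distinct vertices have one of four \emph{types}. We write $x\sim y$ if each
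lies in the neighborhood of the other, $x\perp y$ if neither does, and $x<y$
(or $y>x$) if $x\in N[y]$ and $y\notin N[x]$.

The \emph{join} of relations on disjoint sets is the relation on their union in
which every vertex keeps its neighborhood. To \emph{cap} a relation on $L$ with
a set $C$ of new vertices, we keep all old neighborhoods and put $N[c]=L\cup C$
for $c\in C$. By Lemma~\ref{lem:HS}, joins, caps and induced subrelations of
valid relations are valid.

\section{Invalid Triangles and Conflicts}

\begin{definition}
  An \emph{invalid triangle} of $\X$ is a three-element set that induces a
  relation that is not valid. Their number is $t(\X)$. The \emph{edit distance}
  $d(\X)$ is the minimum of $|\X\sd\Y|$ over all valid relations $\Y$ on $L$.
  The \emph{pair distance} $p(\X)$ is the minimum, over the same $\Y$, of the
  number of two-element sets on which $\X$ and $\Y$ induce different relations.
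\end{definition}

Clearly $p(\X)\le d(\X)\le2p(\X)$. By (N1) and (N2$'$), three vertices form an
invalid triangle if and only if they can be named $x,y,z$ such that
\begin{itemize}
\item[(T1)] $x\in N[y]$, $y\in N[z]$ and $x\notin N[z]$, or
\item[(T2)] $x\in N[y]\cap N[z]$, $y\notin N[z]$ and $z\notin N[y]$.
\end{itemize}
Either condition forces $x,y,z$ to be distinct. In a join, every invalid
triangle lies within one part. Let $W(y,z)$ be the set of all $x$ for which
$\{x,y,z\}$ is an invalid triangle; thus $W(y,y)=\emptyset$. Then
$\sum_{(y,z)\in L\times L}|W(y,z)|=6t(\X)$, and (T1) and (T2) give
\begin{equation}\label{eq:W}
  N[y]\setminus N[z]\subseteq W(y,z)\ \text{ if }y\in N[z],
  \qquad
  N[y]\cap N[z]\subseteq W(y,z)\ \text{ if }y\perp z .
\end{equation}

Our first result has the main theorem of \cite{Geiss18} as its case $t(\X)=0$.
As in the algorithms of Ailon, Charikar and Newman \cite{ACN08}, changes are
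charged to triangles through a pivot vertex. Here some changed pairs form a
valid triangle with the pivot, and an extremal choice of the pivot pays for them.

\begin{theorem}\label{thm:linear}
  Every relation satisfies $p(\X)\le t(\X)$, and hence $d(\X)\le2t(\X)$.
\end{theorem}
\begin{proof}
  We use induction on $n$, the case $n\le1$ being trivial. Put
  $D(v)=\{x\mid x<v\}$ and choose $z$ with $|D(z)|$ maximum. Partition $L$ into
  \[
    C=\{z\}\cup\{v\mid v\sim z\},\qquad D=D(z),\qquad U=\{v\mid z<v\},\qquad
    I=\{v\mid v\perp z\}.
  \]
  Cap $\X[D\cup U]$ with $C$, and join the result with $\X[I]$. In the new
  relation, distinct members of $C$ have type $\sim$, we have $v<c$ for
  $v\in D\cup U$ and $c\in C$, and $v\perp i$ for $v\notin I$ and $i\in I$.
  Pairs inside $D\cup U$ or inside $I$ keep their type. We claim that the number
  of changed pairs is at most the number of invalid triangles of $\X$ that
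  contain $z$.

  If $\{z,u,v\}$ is a valid triangle of $\X$, then the absence of (T1) and (T2)
  yields:
  \begin{itemize}
  \item[(i)] if $u\sim z$, then $v$ has the same type to $u$ as to $z$;
  \item[(ii)] if $u<z$ and $v\perp z$, then $u\perp v$;
  \item[(iii)] if $z<u$ and $v\perp z$, then $v\perp u$ or $v<u$;
  \item[(iv)] if $u<z<v$, then $u<v$.
  \end{itemize}
  A changed pair that forms an invalid triangle together with $z$ is charged to
  this triangle. No triangle $\{z,x,w\}$ with $x\in D$ and $w\in U$ is charged
  in this way, since $\{x,w\}$ is unchanged.

  Consider any other changed pair. If it contains $z$, it is $\{z,w\}$ with
  $w\in U$. Otherwise it forms a valid triangle with $z$, and (i)--(iii) show
  that it is $\{v,w\}$ with $w\in U$, $v\in C\cup I$ and $v<w$. In both cases it
  consists of some $w\in U$ and a member of $D(w)\setminus D(z)$. By the choice
  of $z$, the number of these pairs is at most
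  \[
    \sum_{w\in U}|D(w)\setminus D(z)|\le\sum_{w\in U}|D(z)\setminus D(w)| .
  \]
  By (iv), every $w\in U$ and $x\in D(z)\setminus D(w)$ give an invalid triangle
  $\{z,x,w\}$. These triangles are distinct and have not been charged. This
  proves the claim.

  Finally, apply the induction hypothesis to $\X[D\cup U]$ and $\X[I]$. Their
  vertex sets are disjoint and avoid $z$, so at most $t(\X)$ pairs are changed
  in total. The result is valid because caps and joins preserve validity.
\end{proof}

The triangle $x<y<z<x$ contains three instances of (T1), and no ordered pair
takes part in all three. The join of $t$ copies of it therefore has $t$ invalid
triangles and edit distance $2t$. We shall see in Corollary~\ref{cor:tight}
that $p(\X)\le t(\X)$ is sharp as well.

For an individual relation, however, $t(\X)$ may be far larger than $d(\X)$,
since one wrong arc can create $n-2$ invalid triangles. Lower bounds on
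$d(\X)$ come from obstructions that share no ordered pair.

\begin{definition}\label{def:conflict}
  A \emph{conflict} of $\X$ is a set of ordered pairs of one of two kinds:
  \begin{enumerate}
  \item $\{(x,y),(y,z),(x,z)\}$, where $x,y,z$ satisfy \textup{(T1)};
  \item $(\{a,b,c\}\times\{y,z\})\setminus\{(y,y),(z,z)\}$, where
    $a\in N[y]\setminus N[z]$, $b\in N[y]\cap N[z]$ and
    $c\in N[z]\setminus N[y]$.
  \end{enumerate}
  The maximum number of pairwise disjoint conflicts is denoted by $\nu(\X)$.
\end{definition}

The second kind is the classical obstruction to a perfect phylogeny, see
\cite{Gusfield91}. A relation that agrees with $\X$ on all pairs of a conflict
violates (N1) or (N2). Hence $\X\sd\Y$ meets every conflict whenever $\Y$ is
valid, and $\nu(\X)\le d(\X)$.

\section{Merging Sets into a Laminar Family}

In this section we turn an arbitrary sequence of sets into a laminar family,
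while controlling the change of each set. Algorithm~\ref{alg:merge} builds the
family from the bottom up by majority votes. Building a hierarchy bottom-up
from clusters that are dominated by a reliable core is an idea used by
Cohen-Addad et al.\ \cite{CDKPT21} to round a linear program for fitting
ultrametrics. The version below needs no linear program.

\begin{algorithm}[ht]
\caption{\Merge}
\label{alg:merge}
\begin{algorithmic}[1]
  \Require Subsets $S_1,\dots,S_m$ of $L$
  \Ensure Subsets $K_1,\dots,K_m$ of $L$
  \State $\PP_0\gets$ the partition of $L$ into singletons
  \For{$j=1,\dots,m$}
    \State select every block $B\in\PP_{j-1}$ with $|B\cap S_j|\ge\frac23|B|$
    \State $K_j\gets$ the (possibly empty) union of the selected blocks
    \State $\PP_j\gets\PP_{j-1}$ with the selected blocks, if any, merged into one
  \EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:basic}
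  The output of \Merge\ has the following properties.
  \begin{enumerate}
  \item If $i<j$, then $K_i\subseteq K_j$ or $K_i\cap K_j=\emptyset$.
  \item $|K_j\cap S_j|\ge\frac23|K_j|$, and consequently
    $|K_j\sd S_j|\le|S_j|$.
  \item If $j(x)$ is the least index with $x\in S_{j(x)}$, then it is also the
    least index with $x\in K_{j(x)}$.
  \item For each $y\in L$ choose either $N'[y]=\{y\}$ or, if $j(y)$ exists,
    $N'[y]=K_{j(y)}$. These sets are the neighborhoods of a valid relation.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Property 1 holds because blocks are never split. Summing over the selected
  blocks gives the first part of Property 2. It implies
  $|K_j\setminus S_j|\le|K_j\cap S_j|$, and thus the second part. The block
  $\{x\}$ is not selected until $x$ first occurs in an input set, and it is
  selected then. This is Property 3.

  In Property 4 we have $y\in N'[y]$ by Property 3, and (N2) holds by
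  Property 1. If $x\in N'[y]$ and $x\ne y$, then $x\in K_{j(y)}$, so $j(x)$
  exists and $j(x)\le j(y)$. Both $\{x\}$ and $K_{j(x)}$ are then contained in
  $K_{j(y)}$. Hence (N1) holds.
\end{proof}

One might expect errors to accumulate along the levels of the hierarchy. The
next lemma shows that they do not.

\begin{definition}
  A set $Z\subseteq L$ is a \emph{separator for $j$} if, for every $i<j$, the
  set $S_i\setminus Z$ is contained in $S_j$ or disjoint from $S_j$.
\end{definition}

\begin{lemma}\label{lem:separator}
  If $Z$ is a separator for $j$, then $|K_j\sd S_j|\le6|Z|$.
\end{lemma}
\begin{proof}
  Color the elements of $S_j$ red and all others blue. Then $S_i\setminus Z$ is
  monochromatic for each $i<j$. Call a block $B$ of one of
  $\PP_0,\dots,\PP_{j-1}$ \emph{spoiled} if $|B\cap Z|\ge\frac13|B|$, and let
  $Z^*$ be the union of the spoiled blocks. The maximal spoiled blocks are
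  pairwise disjoint, so $|Z^*|\le3|Z|$.

  We show by induction on $i<j$ that every $x\in K_i\setminus Z^*$ has the color
  of some element of $S_i\setminus Z$. Let $B$ be the block of $\PP_{i-1}$ that
  contains $x$. It is selected in step $i$, and it is not spoiled. If
  $B=\{x\}$, then $x$ itself lies in $S_i\setminus Z$. Otherwise $B=K_h$ for
  some $h<i$, and
  \[
    |B\cap S_h|\ge\tfrac23|B|,\qquad |B\cap S_i|\ge\tfrac23|B|,\qquad
    |B\cap Z|<\tfrac13|B| .
  \]
  Hence there is an element $u\in(S_h\cap S_i)\setminus Z$. By induction, $x$
  has the color of the monochromatic set $S_h\setminus Z$, which is the color
  of $u$. This completes the induction.

  It follows that $B\setminus Z^*$ is monochromatic for every $B\in\PP_{j-1}$.
  The smaller color class of $B$ therefore has at most $|B\cap Z^*|$ elements.
  If $B$ is selected in step $j$, it contributes its blue elements to
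  $K_j\sd S_j$, and they form the smaller class. If not, it contributes its red
  elements, which are fewer than twice the blue ones. In both cases the
  contribution is at most $2|B\cap Z^*|$. Thus
  $|K_j\sd S_j|\le2|Z^*|\le6|Z|$.
\end{proof}

We will apply this to sets that are only partly known.

\begin{definition}
  A \emph{bracket} is a pair $(A,B)$ with $A\subseteq B\subseteq L$. Its
  \emph{slack} is $f=|B\setminus A|$ and its \emph{weight} is $w=|A|+2f$. Two
  brackets $(A,B)$ and $(A',B')$ are \emph{comparable} if $A\subseteq B'$ or
  $A'\subseteq B$. They are \emph{compatible} if they are comparable or
  $A\cap A'=\emptyset$.
\end{definition}

The slack and weight of $(A_i,B_i)$ are written $f_i$ and $w_i$. Since
$w_i=|B_i|+f_i$, we have
\begin{equation}\label{eq:close}
  A_j\subseteq B_i\ \text{ and }\ w_i\le w_j
  \quad\Longrightarrow\quad |B_i\setminus A_j|+f_i\le2f_j .
\end{equation}

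\begin{lemma}\label{lem:union}
  A non-empty finite family of pairwise comparable brackets $(A_i,B_i)$
  satisfies $|\bigcup_iA_i|\le\max_iw_i$.
\end{lemma}
\begin{proof}
  Put $M_{ik}=1$ if $A_i\not\subseteq B_k$, $M_{ik}=-1$ if
  $A_k\not\subseteq B_i$, and $M_{ik}=0$ otherwise. By comparability, $M$ is a
  well-defined skew-symmetric matrix. The game with this payoff matrix has value
  zero, so the minimax theorem \cite{vN28} provides a probability distribution
  $\pi$ on the indices with $\sum_kM_{ik}\pi_k\le0$ for all $i$.

  Fix $u\in\bigcup_iA_i$. Let $I_1$, $I_2$ and $I_0$ be the sets of indices $k$
  with $u\in A_k$, with $u\in B_k\setminus A_k$ and with $u\notin B_k$,
  respectively. Since $\sum_{i,k\in I_1}\pi_iM_{ik}\pi_k=0$, some $i\in I_1$
  satisfies $\sum_{k\in I_1}M_{ik}\pi_k\ge0$; if $\pi(I_1)=0$, any $i\in I_1$
  will do. Moreover, $M_{ik}=1$ for all $k\in I_0$. Therefore
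  $0\ge\sum_kM_{ik}\pi_k\ge\pi(I_0)-\pi(I_2)$, that is,
  $\pi(I_1)+2\pi(I_2)\ge1$. Summing over $u$ yields
  $|\bigcup_iA_i|\le\sum_k\pi_k(|A_k|+2f_k)\le\max_kw_k$.
\end{proof}

\begin{lemma}\label{lem:brackets}
  Let $(A_1,B_1),\dots,(A_m,B_m)$ be pairwise compatible brackets with
  $w_1\le\dots\le w_m$. On input $A_1,\dots,A_m$, the output of \Merge\
  satisfies $|K_j\sd A_j|\le18f_j$ for all $j$.
\end{lemma}
\begin{proof}
  Fix $j$, and let $J$ be the set of all $i<j$ with $A_i\cap A_j\ne\emptyset$
  and $A_i\not\subseteq B_j$. For $i\in J$, compatibility gives
  $A_j\subseteq B_i$, and \eqref{eq:close} gives $f_i\le2f_j$.

  Suppose that $A_i\cap A_k=\emptyset$ for some $i,k\in J$. Then
  $A_j\subseteq(B_i\setminus A_i)\cup(B_k\setminus A_k)$, and
  Lemma~\ref{lem:basic}(2) implies $|K_j\sd A_j|\le|A_j|\le4f_j$.

  Otherwise the brackets indexed by $J\cup\{j\}$ are pairwise comparable. By
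  Lemma~\ref{lem:union}, the set $U=\bigcup_{i\in J\cup\{j\}}A_i$ has at most
  $w_j=|A_j|+2f_j$ elements. Thus $Z=(U\cup B_j)\setminus A_j$ has at most
  $3f_j$ elements. Every $A_i$ with $i<j$ is disjoint from $A_j$ or contained in
  $U\cup B_j=A_j\cup Z$. Hence $Z$ is a separator for $j$, and
  Lemma~\ref{lem:separator} applies.
\end{proof}

\section{Characterization of Nearly Valid Xenology Relations}

We can now prove the two main results. The first states that a set of ordered
pairs that meets all conflicts can be converted into a repair of comparable
size, gene by gene. The pairs that are changed need not belong to that set.

\begin{theorem}\label{thm:conflicts}
  Let $F$ be a set of ordered pairs of distinct vertices that meets every
  conflict of $\X$, and put $F_y=\{x\mid(x,y)\in F\}$. Then there is a valid
  relation $\Y$ on $L$ with
  \[
    |N[y]\sd N'[y]|\le39\,|F_y|\qquad\text{for all }y\in L .
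  \]
  In particular, $\nu(\X)\le d(\X)\le234\,\nu(\X)$.
\end{theorem}
\begin{proof}
  Put $A_y=N[y]\setminus F_y$ and $B_y=N[y]\cup F_y$. This bracket has slack
  $f_y=|F_y|$, and $y\in A_y$. Since $F$ meets all conflicts of the first kind,
  \begin{equation}\label{eq:trans}
    y\in A_z\quad\Longrightarrow\quad A_y\subseteq B_z .
  \end{equation}
  The brackets are pairwise compatible. Indeed, elements
  $a\in A_y\setminus B_z$, $b\in A_y\cap A_z$ and $c\in A_z\setminus B_y$ would
  give a conflict of the second kind that avoids $F$.

  Order $L$ by non-decreasing weight $w_y$, and run \Merge\ on the sets $A_y$
  in this order. For $y\in L$ let $z$ be the first vertex with $y\in A_z$, and
  set $N'[y]=K_z$. The relation $\Y$ so defined is valid by
  Lemma~\ref{lem:basic}(4).

  Since $y\in A_y$, we have $w_z\le w_y$. Now \eqref{eq:trans} and
  \eqref{eq:close} give $|B_z\setminus A_y|+f_z\le2f_y$. Hence $f_z\le2f_y$.
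  Since $A_z\setminus A_y\subseteq B_z\setminus A_y$ and
  $A_y\setminus A_z\subseteq B_z\setminus A_z$, we also get
  $|A_z\sd A_y|\le2f_y$. By Lemma~\ref{lem:brackets},
  \[
    |K_z\sd N[y]|\le|K_z\sd A_z|+|A_z\sd A_y|+|A_y\sd N[y]|
    \le36f_y+2f_y+f_y .
  \]
  For the last assertion, let $F$ be the union of an inclusion-maximal family of
  disjoint conflicts. It meets every conflict, and $|F|\le6\nu(\X)$. The bound
  $\nu(\X)\le d(\X)$ was noted after Definition~\ref{def:conflict}.
\end{proof}

Although three vertices decide validity, five are needed here. Take disjoint
$k$-element sets $P,Q,R$ whose members have singleton neighborhoods, and add two
vertices $y,z$ with
\begin{equation}\label{eq:gadget}
  N[y]=P\cup Q\cup\{y\},\qquad N[z]=Q\cup R\cup\{z\}.
\end{equation}
This relation has $k$ disjoint conflicts, so $d(\X)\ge k$. A set of at most four
vertices misses one of $\{y\},\{z\},Q,P,R$. In the first three cases it induces
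a valid relation. In the last two it does so after $y$ is put into $N[z]$, or
$z$ into $N[y]$, respectively. A join extends this valid relation to $L$. Thus,
if no valid relation agrees with $\X$ on some set of ordered pairs spanning at
most four vertices, then this set contains $(y,z)$ or $(z,y)$. At most two such
sets can be pairwise disjoint.

\medskip
We turn to the largest edit distance that is possible with $n$ vertices and $t$
invalid triangles. For large $t$, Theorem~\ref{thm:linear} can be improved by
running \Merge\ on a random sample of the neighborhoods. Write $s(y)=|N[y]|$.
For a finite sequence $\sigma$ of vertices, possibly empty or with repetitions,
and for $y\in L$ define
\[
  h_\sigma(y)=\min\{s(z)\mid z\in\sigma,\ y\in N[z]\},\qquad
  \gamma_\sigma(y)=\sum_{z\in\sigma}|W(y,z)|,
\]
where $\min\emptyset=\infty$ and the sum counts repetitions. Let $g_\sigma(y)$
be the length of the possibly empty real interval
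\[
  J_\sigma(y)=\bigl\{r\ \big|\ s(y)\le r<\min\{2s(y),h_\sigma(y)\}\bigr\}.
\]

\begin{lemma}\label{lem:sample}
  For every sequence $\sigma$ we have
  $d(\X)\le\sum_{y\in L}\bigl(7g_\sigma(y)+20\gamma_\sigma(y)\bigr)$.
\end{lemma}
\begin{proof}
  Sort $\sigma$ as $z_1,\dots,z_m$ with $s(z_1)\le\dots\le s(z_m)$, and run
  \Merge\ on the sets $S_j=N[z_j]$. Put $N'[y]=\{y\}$ if $h_\sigma(y)\ge2s(y)$,
  and $N'[y]=K_{j(y)}$ otherwise. This defines a valid relation by
  Lemma~\ref{lem:basic}(4). In the first case
  $|N[y]\sd N'[y]|<s(y)=g_\sigma(y)$.

  In the second case let $j=j(y)$. Then $s(z_j)=h_\sigma(y)$, and \eqref{eq:W}
  gives
  \[
    \delta\coloneqq|N[y]\sd S_j|=s(z_j)-s(y)+2|N[y]\setminus N[z_j]|
    \le g_\sigma(y)+2\gamma_\sigma(y).
  \]
  For $i<j$ we have $y\notin N[z_i]$, so $z_i<y$ or $z_i\perp y$. By
  \eqref{eq:W}, the set $S_i\setminus W(y,z_i)$ is contained in $N[y]$ or
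  disjoint from it. Hence $(N[y]\sd S_j)\cup\bigcup_{i<j}W(y,z_i)$ is a
  separator for $j$. Lemma~\ref{lem:separator} now yields
  $|N[y]\sd K_j|\le\delta+6(\delta+\gamma_\sigma(y))
  \le7g_\sigma(y)+20\gamma_\sigma(y)$.
\end{proof}

To estimate this bound for a random sample we leave out one sample point at a
time, as in backwards analysis \cite{Seidel93}.

\begin{lemma}\label{lem:q}
  For every relation on $n\ge1$ vertices and every integer $q\ge1$,
  \[
    d(\X)\le\frac{7n^2(1+2\ln(2q))}{q}+\frac{150\,(q-1)\,t(\X)}{n}.
  \]
\end{lemma}
\begin{proof}
  Choose $y_1,\dots,y_q\in L$ independently and uniformly, and let $\sigma_i$ be
  this sequence without its $i$-th entry. Write $J_i$, $g_i$ and $\gamma_i$ for
  $J_{\sigma_i}(y_i)$, $g_{\sigma_i}(y_i)$ and $\gamma_{\sigma_i}(y_i)$. Since
  $y_i$ is independent of $\sigma_i$, Lemma~\ref{lem:sample} implies
  \begin{equation}\label{eq:exp}
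    \mathbb{E}[7g_i+20\gamma_i]\ge d(\X)/n .
  \end{equation}
  The sum $\Gamma=\sum_i\gamma_i=2\sum_{i<j}|W(y_i,y_j)|$ has expectation
  $6q(q-1)t(\X)/n^2$.

  For $r>0$ let $Y_r=\{i\mid r\in J_i\}$. If $i\in Y_r$, then
  $r/2<s(y_i)\le r<h_{\sigma_i}(y_i)$. For distinct $i,j\in Y_r$ we therefore
  have $s(y_j)<h_{\sigma_i}(y_i)$, and thus $y_i\notin N[y_j]$. By symmetry
  $y_i\perp y_j$. Inclusion--exclusion and \eqref{eq:W} give
  \[
    \frac r2\,|Y_r|\le\sum_{i\in Y_r}s(y_i)
    \le n+\sum_{i,j\in Y_r,\ i<j}|W(y_i,y_j)| .
  \]
  We use this for $n/q\le r<2n$. For smaller $r$ we use $|Y_r|\le q$, and for
  $r\ge2n$ the set $Y_r$ is empty. Since $\int_{J_i}dr/r\le\ln2$, we obtain
  \[
    \sum_ig_i=\int_0^\infty|Y_r|\,dr\le n+2n\ln(2q)+\Gamma\ln2 .
  \]
  Summing \eqref{eq:exp} over $i$ and using $20+7\ln2<25$ yields
  $q\,d(\X)/n\le7n(1+2\ln(2q))+25\,\mathbb{E}[\Gamma]$, which is the assertion.
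\end{proof}

The logarithm counts the scales on which neighborhoods can overlap. To see that
it is needed, we repeat \eqref{eq:gadget} on every scale. Let $\G_0$ be a single
vertex. To obtain $\G_{h+1}$, join three copies of $\G_h$ with vertex sets
$P,Q,R$, and add vertices $y,z$ with the neighborhoods \eqref{eq:gadget},
keeping all other neighborhoods. Let $m_h$ be the number of vertices of $\G_h$,
and let $t_h=t(\G_h)$.

\begin{lemma}\label{lem:lower}
  For $h\ge1$ we have $m_h=2\cdot3^h-1$, $h3^{h-1}\le t_h\le2h3^{h-1}$ and
  $p(\G_h)=t_h$. Moreover, for all integers $b\ge1$ and $n\ge bm_h$ there is a
  relation $\X$ on $n$ vertices with $t(\X)=b^3t_h$ and $d(\X)\ge b^2t_h$.
\end{lemma}
\begin{proof}
  The formula for $m_h$ follows from $m_{h+1}=3m_h+2$. By induction $\G_h$
  satisfies (N1), so (T1) does not occur. An old vertex either lies in $N[y]$
  or has a neighborhood disjoint from $N[y]$, and likewise for $z$. Hence the
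  only new instances of (T2) are $\{x,y,z\}$ with $x\in Q$. Thus
  $t_{h+1}=3t_h+m_h$, so that $t_h=\sum_{i=0}^{h-1}3^{h-1-i}m_i$. The bounds on
  $t_h$ follow from $3^i\le m_i\le2\cdot3^i$.

  Split $P\cup Q\cup R$ into $m_h$ triples $(a,b',c)\in P\times Q\times R$.
  Together with $y,z$ they give $m_h$ conflicts that share no two-element set
  with each other or with the three copies. Therefore
  $p(\G_{h+1})\ge3p(\G_h)+m_h$, and $p(\G_h)\ge t_h$ follows.
  Theorem~\ref{thm:linear} gives equality.

  Now replace every vertex $v$ of $\G_h$ by $b$ copies, each with neighborhood
  consisting of all copies of the members of $N[v]$. Three copies satisfy (T1)
  or (T2) exactly if their originals do, so there are $b^3t_h$ invalid
  triangles. Choose one copy of each vertex independently and uniformly. The
  chosen vertices induce $\G_h$, so any valid relation differs from ours on at
  least $t_h$ ordered pairs among them. A fixed pair of distinct vertices is
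  chosen with probability at most $b^{-2}$. The edit distance is therefore at
  least $b^2t_h$. Finally, join with single vertices to reach $n$ vertices.
  This creates no invalid triangle and does not decrease the edit distance.
\end{proof}

Note that $t_1=1$ and $t_h<t_{h+1}\le12t_h$ for $h\ge1$.

\begin{corollary}\label{cor:tight}
  For every integer $t\ge1$ there is a relation on $\mathcal{O}(t/\ln(2t))$
  vertices with $p(\X)=t(\X)=t$.
\end{corollary}
\begin{proof}
  Let $H$ be maximal with $t_H\le t$, so that $H=\Theta(\ln(2t))$. Write
  $t=\sum_{h=1}^Ha_ht_h$ greedily, with integers $0\le a_h\le11$, and take the
  join of $a_h$ copies of each $\G_h$. Both $p$ and $t$ are additive under
  joins. The number of vertices is at most $33\cdot3^H\le99t/H$.
\end{proof}

\begin{theorem}\label{thm:extremal}
  For integers $n\ge3$ and $1\le t\le\binom n3$, let $d_{\max}(n,t)$ be the
  largest edit distance of a relation with $n$ vertices and at most $t$ invalid
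  triangles. Then
  \[
    \frac1{648}\,\varphi(n,t)\le d_{\max}(n,t)\le178\,\varphi(n,t),
    \qquad\text{where }\
    \varphi(n,t)=\min\Bigl\{t,\ \sqrt{nt\ln(n^3/t)}\Bigr\}.
  \]
\end{theorem}
\begin{proof}
  Put $\rho=n^3/t\ge6$. For the upper bound, apply Lemma~\ref{lem:q} with
  $q=\lceil\sqrt{\rho\ln\rho}\,\rceil$. Since $\ln\rho\le\rho/3$, we have
  $q\le\rho$, and hence $1+2\ln(2q)\le4\ln\rho$. Consequently
  \[
    d_{\max}(n,t)\le(28+150)\,n^2\sqrt{(\ln\rho)/\rho}=178\sqrt{nt\ln\rho}.
  \]
  In addition, $d_{\max}(n,t)\le2t$ by Theorem~\ref{thm:linear}.

  We come to the lower bound. If $n\le4$, then $t\le4$, and a single invalid
  triangle suffices. Let $n\ge5=m_1$, let $H$ be maximal with $m_H\le n$, and
  put $u_h=n^3h\,9^{-h}$.

  \textbf{Case 1:} $t<u_H$. Since $n<6\cdot3^H$, we have
  $t<216H3^H\le648t_H$. Let $h\le H$ be maximal with $t_h\le t$. Then $h=H$ or
  $t<12t_h$, so $t\le648t_h$ in either case. Lemma~\ref{lem:lower} with $b=1$
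  gives $d_{\max}(n,t)\ge t/648$.

  \textbf{Case 2:} $t\ge u_H$. Let $h\ge1$ be minimal with $u_h\le t$. Then
  $h\le H$ and $h\ge\log_9\rho$. Moreover $t\le9u_h$, because $u_{h-1}\le9u_h$
  and $9u_1=n^3$. The integer $b=\lfloor n/m_h\rfloor\ge1$ satisfies
  $n/(4\cdot3^h)\le b\le n/3^h$. Hence $b^3t_h\le u_h\le t$, and
  Lemma~\ref{lem:lower} gives
  \[
    d_{\max}(n,t)\ge b^2t_h\ge\frac{n^2h}{48\cdot3^h}=\frac{\sqrt{nhu_h}}{48}
    \ge\frac{\sqrt{nt\log_9\rho}}{144}\ge\frac{\sqrt{nt\ln\rho}}{648}.\qedhere
  \]
\end{proof}

\section{Algorithmic Considerations}

The proof of Theorem~\ref{thm:conflicts} is constructive. We apply it to the
optimization version of the arc modification problem of \cite{Geiss18}.

\begin{problem}[Fitch Graph Editing]\ \\
\begin{tabular}{ll}
  \emph{Given:} & a relation $\X$ on $L$.\\
  \emph{Task:}  & find a valid relation $\Y$ on $L$ that minimizes $|\X\sd\Y|$.
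\end{tabular}
\end{problem}

\begin{theorem}\label{thm:approx}
  A valid relation $\Y$ with $|\X\sd\Y|\le234\,d(\X)$, together with its
  least-resolved tree, can be computed in $\mathcal{O}(n^3)$ time.
\end{theorem}
\begin{proof}
  We greedily build a maximal family of disjoint conflicts and record the used
  pairs in a table. Conflicts of the first kind are handled by scanning all
  triples. For the second kind, consider each pair $y,z$ in turn. List the
  elements $x$ of $N[y]\setminus N[z]$, of $N[y]\cap N[z]$ and of
  $N[z]\setminus N[y]$ for which neither $(x,y)$ nor $(x,z)$ is used. As long as
  all three lists are non-empty, remove one element from each and add the
  resulting conflict. This takes $\mathcal{O}(n)$ time, and afterwards every
  conflict of the second kind for $y,z$ contains a used pair.

  The set $F$ of used pairs meets all conflicts, and
  $|F|\le6\nu(\X)\le6d(\X)$. Each step of \Merge\ takes $\mathcal{O}(n)$ time,
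  so the relation $\Y$ of Theorem~\ref{thm:conflicts} is obtained from $F$ in
  $\mathcal{O}(n^2)$ time. The least-resolved tree of a valid relation $\Y$ can
  be computed in $\mathcal{O}(n+|\Y|)$ time \cite[Section~6]{Geiss18}.
\end{proof}

Since Theorem~\ref{thm:conflicts} holds gene by gene, we may also prescribe a
separate error budget for each gene.

\begin{corollary}
  Given $\X$ and integers $e_y\ge0$ for $y\in L$, one can in polynomial time
  either find a valid relation with $|N[y]\sd N'[y]|\le234e_y$ for all $y$, or
  correctly report that no valid relation satisfies $|N[y]\sd N'[y]|\le e_y$
  for all $y$.
\end{corollary}
\begin{proof}
  Take variables $\xi_{xy}\ge0$ for $x\ne y$. Require that they sum to at least
  $1$ on each of the $\mathcal{O}(n^5)$ conflicts, and that
  $\sum_x\xi_{xy}\le e_y$ for all $y$. If a valid $\Y$ respects the budgets,
  then the indicator vector of $\X\sd\Y$ solves this linear system. Given any
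  solution, the set $F=\{(x,y)\mid\xi_{xy}\ge1/6\}$ meets all conflicts and has
  $|F_y|\le6e_y$. Now apply Theorem~\ref{thm:conflicts}.
\end{proof}

The same method applies to the minimum-flip consensus tree problem
\cite{Chen06}. There, arbitrary sets $S_1,\dots,S_m\subseteq L$ are given, and a
laminar family $K_1,\dots,K_m$ minimizing $\sum_j|S_j\sd K_j|$ is sought.

\begin{corollary}
  The minimum-flip consensus tree problem has a polynomial-time
  $114$-approximation.
\end{corollary}
\begin{proof}
  Take a maximal disjoint family of sets $\{a,b,c\}\times\{i,j\}$ with
  $a\in S_i\setminus S_j$, $b\in S_i\cap S_j$ and $c\in S_j\setminus S_i$. The
  size of its union $F$ is at most six times the optimum. With
  $F_j=\{x\mid(x,j)\in F\}$, the brackets $(S_j\setminus F_j,S_j\cup F_j)$ are
  pairwise compatible. After sorting them by weight, Lemma~\ref{lem:brackets}
  gives a laminar family with $|K_j\sd S_j|\le19|F_j|$.
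\end{proof}

Finally, we show that some constant factor must be lost in
Theorem~\ref{thm:approx}.

\begin{theorem}\label{thm:hard}
  Unless $\mathrm{P}=\mathrm{NP}$, Fitch Graph Editing has no polynomial-time
  approximation scheme.
\end{theorem}
\begin{proof}
  Unless $\mathrm{P}=\mathrm{NP}$, there is no such scheme for minimum vertex
  cover in cubic graphs \cite{AK00}. Let $G=(V,E)$ be a cubic graph whose
  smallest vertex cover has size $\tau$. On $L=E\cup V\cup\{v^*\mid v\in V\}$ we
  define $\X$ by prescribing the sets $U(x)=\{y\ne x\mid x\in N[y]\}$:
  \[
    U(e)=\{u,v\}\ \text{ for }e=uv\in E,\qquad
    U(v)=\{v^*\},\quad U(v^*)=\emptyset\ \text{ for }v\in V .
  \]
  For a relation $\Y$ on $L$ define $U'(x)$ in the same way, and put
  $c(x)=|U(x)\sd U'(x)|$. Then $|\X\sd\Y|=\sum_xc(x)$.

  Let $C$ be a minimum vertex cover. Put $U'(v)=\emptyset$ for $v\in C$, let
  $U'(e)$ consist of one endpoint of $e$ in $C$, and keep all other sets. The
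  resulting relation satisfies (N1) and (N2), so $d(\X)\le|E|+\tau$.

  Conversely, let $\Y$ be valid. Put $C=\{v\in V\mid c(v)\ge1\}$, let $E_0$ be
  the set of edges with $c(e)=0$, and let $E_2$ be the set of edges not covered
  by $C$. If $e=uv\in E_0$, then (N2$'$) allows us to assume $v\in U'(u)$, and
  (N1) gives $U'(u)\subseteq\{v,e\}$. Thus $c(u)\ge2$, and $u$ determines $e$.
  Hence $\sum_{v\in V}c(v)\ge|C|+|E_0|$. If $e\in E_2$ and $v$ is an endpoint of
  $e$, then $U'(v)=\{v^*\}$, and (N1) shows that $v\notin U'(e)$ or
  $v^*\in U'(e)$. Each endpoint therefore contributes to $c(e)$, so $c(e)\ge2$.
  Hence $\sum_{e\in E}c(e)\ge|E|-|E_0|+|E_2|$. Together,
  \[
    |\X\sd\Y|\ge|E|+|C|+|E_2| .
  \]
  Adding one endpoint of each edge of $E_2$ to $C$ gives a vertex cover of size
  at most $|\X\sd\Y|-|E|$. Since $|E|\le3\tau$, a $(1+\varepsilon)$-approximate
  solution for $\X$ yields a vertex cover of size at most
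  $(1+4\varepsilon)\tau$.
\end{proof}

\section{Concluding Remarks}

The triangle characterization of xenology relations survives in the presence of
errors. Each invalid triangle costs at most one pair of genes, and this price
is exact up to a number of triangles of order $n\log n$. Beyond that point the
worst-case distance grows like $\sqrt{nt\log(n^3/t)}$. For a given relation,
a greedy packing of conflicts provides both a lower bound on the number of
errors and a gene tree that fits the data within a constant factor of this
bound.

The constants in Theorem~\ref{thm:linear} are optimal. We make no such claim
for those in Theorems~\ref{thm:conflicts}, \ref{thm:extremal}
and~\ref{thm:approx}. The supremum of $d(\X)/\nu(\X)$ and the best
polynomial-time approximation ratio remain open. Our results also assume that
every pair of genes has been observed and that all changes have the same cost,
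so they do not cover the weighted problems of \cite{HST23,Partial24}.

Lemmas~\ref{lem:separator} and~\ref{lem:brackets} concern arbitrary set
families, and hence apply to the neighborhoods of the multi-colored Fitch maps
of \cite{HSS20}. With several colors, however, \Merge\ need not keep a gene
inside its own neighborhood of each color. Whether editing to a Fitch map admits
an approximation ratio independent of the number of colors is an open question.

\begin{thebibliography}{99}\small

\bibitem{ACN08}
N.~Ailon, M.~Charikar, and A.~Newman.
Aggregating inconsistent information: ranking and clustering.
\emph{J. ACM}, 55(5), Article 23, 2008.

\bibitem{AK00}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
\emph{Theoret. Comput. Sci.}, 237:123--134, 2000.

\bibitem{Chen06}
D.~Chen, O.~Eulenstein, D.~Fern\'andez-Baca, and M.~Sanderson.
Minimum-flip supertrees: complexity and algorithms.
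\emph{IEEE/ACM Trans. Comput. Biol. Bioinform.}, 3:165--173, 2006.

\bibitem{CDKPT21}
V.~Cohen-Addad, D.~Das, E.~Kipouridis, N.~Parotsidis, and M.~Thorup.
Fitting distances by tree metrics minimizing the total error within a constant
factor. In \emph{Proc. FOCS}, 2021. arXiv:2110.02807.

\bibitem{Fitch00}
W.~M. Fitch.
Homology: a personal view on some of the problems.
\emph{Trends Genet.}, 16:227--231, 2000.

\bibitem{FS08}
J.~Fox and B.~Sudakov.
Unavoidable patterns.
\emph{J. Combin. Theory Ser. A}, 115:1561--1569, 2008. arXiv:0803.2375.

\bibitem{Geiss18}
M.~Gei{\ss}, J.~Anders, P.~F. Stadler, N.~Wieseke, and M.~Hellmuth.
Reconstructing gene trees from Fitch's xenology relation.
\emph{J. Math. Biol.}, 77:1459--1491, 2018. arXiv:1711.02152.

\bibitem{HLGS18}
M.~Gei{\ss}, M.~Hellmuth, Y.~Long, and P.~F. Stadler.
A short note on undirected Fitch graphs. arXiv:1712.01544, 2017.

\bibitem{GS25}
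L.~Gishboliner and A.~Shapira.
Polynomial property testing. arXiv:2508.16878, 2025.

\bibitem{Gusfield91}
D.~Gusfield.
Efficient algorithms for inferring evolutionary trees.
\emph{Networks}, 21:19--28, 1991.

\bibitem{Hellmuth19}
M.~Hellmuth.
Generalized Fitch graphs: edge-labeled graphs that are explained by
edge-labeled trees. arXiv:1802.03657, 2018.

\bibitem{Partial24}
M.~Hellmuth et al.
Partial Fitch graphs: characterization, satisfiability and complexity.
bioRxiv, 2024. doi:10.1101/2024.04.30.591842.

\bibitem{HS19}
M.~Hellmuth and C.~R. Seemann.
Alternative characterizations of Fitch's xenology relation.
\emph{J. Math. Biol.}, 79:969--986, 2019. arXiv:1811.12661.

\bibitem{HSS20}
M.~Hellmuth, C.~R. Seemann, and P.~F. Stadler.
Generalized Fitch graphs II: sets of binary relations that are explained by
edge-labeled trees. arXiv:1911.07469, 2019.

\bibitem{HST23}
M.~Hellmuth, P.~F. Stadler, and S.~Thekkumpadan Puthiyaveedu.
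Fitch graph completion. arXiv:2306.06878, 2023.

\bibitem{Seidel93}
R.~Seidel.
Backwards analysis of randomized geometric algorithms.
In \emph{New Trends in Discrete and Computational Geometry}, pages 37--67.
Springer, 1993.

\bibitem{vN28}
J.~von Neumann.
Zur Theorie der Gesellschaftsspiele.
\emph{Math. Ann.}, 100:295--320, 1928.

\end{thebibliography}

\end{document}
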